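\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}

\def\div{{\rm div}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\e{\mathcal{E}}
\def\tM{\tilde{M}}
\def\tmin{\theta_{\rm min}}
\def\sumi{\sum_{i=0}^1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\proof{\noindent{\it Proof: }}
\def\endproof{\hfill$\diamondsuit$\par\medskip}

\title{Long-time convergence of the Adaptive Biasing Force method in the bi-channel case: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adaptive biasing force (ABF) method estimates the free energy along a reaction coordinate $\xi$, and uses the current estimate to bias the dynamics. Leli\`evre and Minoukadeh~\cite{LM} proved that it converges exponentially fast on a model with two channels which communicate only for some values of $\xi$. Their proof couples the microscopic entropy with a $\chi^2$-distance governed by a second evolution equation. We give a short proof of their theorem in which only the entropy is differentiated in time. The dissipation of this entropy contains a conditional variance, which is discarded in~\cite{LM}. We show that this term, together with the jump term, controls the distribution of mass between the channels. The rate of~\cite{LM} is recovered without the loss of an $\varepsilon$. A few more lines show that the convergence remains exponential, with another explicit rate, when the spectral gap hypothesis of~\cite{LM} is removed.
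\end{abstract}

\section{Introduction}

At unit inverse temperature, the equilibrium of a system of particles with potential energy $V$ is the Boltzmann--Gibbs measure $\nu$, with density proportional to $e^{-V}$. The overdamped Langevin dynamics samples $\nu$, but it does so slowly when $\nu$ is multimodal. A common remedy starts with the choice of a reaction coordinate $\xi$, here with values in $\T=\R/\Z$. The image of $\nu$ by $\xi$ has a density proportional to $e^{-A}$, and $A$ is called the \emph{free energy}. Its derivative, the \emph{mean force}, is a conditional average $A'(z)=\E_\nu[f\,|\,\xi=z]$. When $\xi(x,y)=x$, one has $f=\partial_xV$.

\subsection{The adaptive biasing force method}

Under the potential $V-A\circ\xi$, the equilibrium law of $\xi$ is uniform. Since $A$ is unknown, the ABF method~\cite{DP,HC} replaces $A'$ by the same conditional average under the current law:
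\[
dX_t=-\nabla(V-A_t\circ\xi)(X_t)\,dt+\sqrt2\,dB_t,\qquad
A_t'(z)=\E[f(X_t)\,|\,\xi(X_t)=z].
\]
The question is how fast $A_t'$ converges to $A'$.

\subsection{Existing convergence results, and the idea of the proof}

Exponential convergence was proved in~\cite{LRS}, and extended to non-conservative forces and to a projected variant in~\cite{LMM}. The rates in these works depend on the logarithmic Sobolev constants of the measures conditioned on $\xi$. These constants are very small when parallel channels are separated by a high barrier. Leli\`evre and Minoukadeh~\cite{LM} introduced a bi-channel model for this situation. They obtained a rate which involves the logarithmic Sobolev constant \emph{within} each channel and a spectral gap $\theta$, assumed to be large enough. We know of no other proof of their theorem.

The difficulty is that a logarithmic Sobolev inequality within each channel says nothing about the relative weights of the two channels. In~\cite{LM}, these weights are followed through their own evolution equation. A dissipation estimate is derived for their $\chi^2$-distance to equilibrium, and the proof ends with the study of a system of two differential inequalities.

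This second evolution can be avoided. The dissipation of the microscopic entropy contains the variance, at fixed $\xi$, of a logarithmic derivative in the direction of $\xi$. In~\cite[Section~3.3]{LM} only the sign of this term is used. However, a variance is at least the variance between the two channels, and the latter measures how fast their relative weight varies with $\xi$. The jump term pins this weight where the channels communicate. One application of the Poincar\'e inequality, at fixed time, then bounds the entropy of the weights by the dissipation.

The entropy decomposition and the transport estimate of Lemma~\ref{lem:bias} come from~\cite{LRS,LM}, and belong to the two-scale approach of~\cite{GOVW,L}. We reprove what we need of them. The conditional variance is a form of the \emph{projected Fisher information} of Conforti, Lacker and Pal~\cite{CLP}. They use it, as do Feng, Sauldubois and Zhang~\cite{FSZ}, to prove entropy decay for a related dynamics arising in entropic optimal transport. No result of~\cite{CLP,FSZ} is used here. Comparing an entropy dissipation with the Dirichlet form of the square root of the density is classical, see for example~\cite{DS}. Our contribution is to combine these ideas for the channel weights, in Lemmas~\ref{lem:diss} and~\ref{lem:channel}.

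Section~\ref{sec:model} describes the model and states the results, and Section~\ref{sec:proof} contains the proofs.

\section{The bi-channel model and statement of the main results}
\label{sec:model}

The model and the hypotheses are those of~\cite{LM}. The position is $(x,y)\in\T\times\R$ and $\xi(x,y)=x$. A prime denotes the derivative in $x$ of a function which does not depend on $y$.

\subsection{The bi-channel model}

Each channel $i\in\{0,1\}$ has its own potential $V_i$. The particle follows the ABF dynamics in the potential of its current channel, and changes channel at rate $\lambda(x)$. The channels are separated above a set $\e$ and coincide elsewhere:
\begin{itemize}
\item[{\bf [H1]}] There are $\lambda_0>0$ and $\e\subset\T$, with Lebesgue measure in $(0,1)$, such that $\lambda=\lambda_0\mathbf 1_{\T\setminus\e}$ and $V_0(x,\cdot)=V_1(x,\cdot)$ for all $x\notin\e$.
\end{itemize}

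\subsection{A partial differential equation formulation}

The law of the position and the channel index has a density $\psi=(\psi_0,\psi_1)$, which solves
\begin{equation}\label{eq:FP}
\left\{
\begin{aligned}
\partial_t\psi_i&=\div\big(\psi_i\nabla(V_i-A_t\circ\xi)\big)+\Delta\psi_i-\lambda\,(\psi_i-\psi_{1-i}),\\
A_t'&=\frac1n\sumi\int_\R\partial_xV_i\,\psi_i\,dy,\qquad\text{where}\quad n(t,x)=\sumi\int_\R\psi_i\,dy .
\end{aligned}
\right.
\end{equation}
The marginal density $n$ is written $\psi^\xi$ in~\cite{LM}. The free energy and the stationary density are
\[
A(x)=-\ln\sumi\int_\R e^{-V_i(x,y)}\,dy,\qquad \psi_{\infty,i}(x,y)=e^{-V_i(x,y)+A(x)} .
\]
The weights of the channels at $x$, and the conditional measures within them, are
\[
p_i=\frac1n\int_\R\psi_i\,dy,\qquad q_i=\int_\R\psi_{\infty,i}\,dy,\qquad
d\mu_{t|x,i}=\frac{\psi_i\,dy}{n\,p_i},\qquad d\mu_{\infty|x,i}=\frac{\psi_{\infty,i}\,dy}{q_i}.
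\]
Thus $p_0+p_1=q_0+q_1=1$, and $q_0=q_1=1/2$ on $\T\setminus\e$. We set $c=\min_{x,i}q_i(x)\in(0,1/2]$.

\subsection{Entropy and Fisher information}

Let $H(\mu|\nu)=\int\ln\frac{d\mu}{d\nu}\,d\mu$ be the relative entropy and $F(\mu|\nu)=\int|\nabla\ln\frac{d\mu}{d\nu}|^2d\mu$ the Fisher information. The measure $\nu$ satisfies LSI($\rho$) if $2\rho H(\mu|\nu)\le F(\mu|\nu)$ for all probability measures $\mu\ll\nu$. We use two standard facts. The first is
\begin{equation}\label{eq:CK}
\frac12\|\mu-\nu\|_{L^1}^2\le H(\mu|\nu)\le\int\Big(\frac{d\mu}{d\nu}-1\Big)^2d\nu ,
\end{equation}
where the lower bound is the Csisz\'ar--Kullback inequality and the upper bound follows from $\ln s\le s-1$. The second is the transport inequality~\cite{BG,OV}: if $\nu$ satisfies LSI($\rho$) and $\varphi$ is $M$-Lipschitz, then
\begin{equation}\label{eq:T}
\Big|\int\varphi\,d\mu-\int\varphi\,d\nu\Big|^2\le\frac{2M^2}{\rho}H(\mu|\nu).
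\end{equation}

Set $h_i=\psi_i/(n\,\psi_{\infty,i})$. The \emph{total entropy} $E=H(\psi|\psi_\infty)$ is the sum of the \emph{macroscopic} and \emph{microscopic} entropies
\[
E_M=\int_\T n\ln n\,dx,\qquad E_m=\sumi\int_{\T\times\R}\psi_i\ln h_i\,dx\,dy .
\]
Since $h_i=(p_i/q_i)\,d\mu_{t|x,i}/d\mu_{\infty|x,i}$, the latter splits further:
\[
E_m=\int_\T(e_c+e_y)\,n\,dx,\qquad e_c=\sumi p_i\ln\frac{p_i}{q_i},\qquad e_y=\sumi p_i\,H(\mu_{t|x,i}|\mu_{\infty|x,i}).
\]
The next two hypotheses concern each channel separately. Let $m_i(x)=\int_\R\partial_xV_i\,d\mu_{\infty|x,i}$.
\begin{itemize}
\item[{\bf [H2]}] The $V_i$ are sufficiently differentiable, and there are $C,M>0$ such that $|m_i|\le C$ and $|\partial_{x,y}V_i|\le M$ everywhere.
\item[{\bf [H3]}] There is $\rho>0$ such that every $\mu_{\infty|x,i}$ satisfies LSI($\rho$).
\end{itemize}
We write $R=C+M\rho^{-1/2}$.

\subsection{The free energy as a bias in each channel}

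Let $\theta$ be the largest constant such that, for all $f_0,f_1\in H^1(\T)$,
\begin{equation}\label{eq:poincare}
\theta\,\min_{a\in\R}\sumi\int_\T(f_i-a)^2q_i\le\sumi\int_\T|f_i'|^2q_i+\frac12\int_\T\lambda\,(f_0-f_1)^2 .
\end{equation}
This is the spectral gap considered in~\cite{LM}, namely that of the operator
$\mathcal L_i\phi=-(q_i(\phi_i/q_i)')'+\lambda(\phi_i-\phi_{1-i})$ with the weights $1/q_i$. Indeed, \eqref{eq:poincare} is the bound on its Rayleigh quotient for the functions $\phi_i=q_i(f_i-a)$ of total mass zero.
\begin{itemize}
\item[{\bf [H4]}] $\tM=\sup_xn(0,x)$ is finite and $\theta>\tmin=8R^2\tM/c$.
\end{itemize}

\subsection{Main results}

As in~\cite{LM}, we take as given a solution of~\eqref{eq:FP} which is regular enough for entropy computations. That is, $\psi$ is positive for $t>0$, the entropy $E$ is finite and continuous on $[0,\infty)$, and we may differentiate under the integral sign and integrate by parts.

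The map
\begin{equation}\label{eq:Lambda}
r\longmapsto 2r+\frac{\rho\,\tmin}{\rho-r}
\end{equation}
is smooth, has a positive derivative, and sends $(0,\rho)$ onto $(\tmin,\infty)$. Let $\Lambda$ be its inverse. Then $\Lambda:(\tmin,\infty)\to(0,\rho)$ is smooth and increasing, it tends to $0$ at $\tmin$ and to $\rho$ at infinity, and $\Lambda(\rho+2\tmin)=\rho/2$. Solving a quadratic equation gives
\[
\Lambda(\theta)=\frac12\Big(\rho+\frac\theta2-\sqrt{(\rho-\theta/2)^2+2\rho\,\tmin}\Big),
\]
which is the function constructed in~\cite{LM}.

\begin{theorem}\label{th:main}
Assume {\rm[H1]--[H4]} and let $r=\Lambda(\theta)$. There is a constant $K$ such that, for all $t\ge0$,
\begin{equation}\label{eq:main}
E_m(t)\le E(t)\le Ke^{-2rt},\qquad \|\psi(t,\cdot)-\psi_\infty\|_{L^1}^2\le 2Ke^{-2rt},
\end{equation}
and
\begin{equation}\label{eq:force}
\int_\T|A_t'-A'|^2\,n\,dx\le2\,(C+M\rho^{-1/2})^2\,E_m(t).
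\end{equation}
Moreover, for each $t_0>0$ there is a constant $\bar K$ such that, for all $t\ge t_0$,
\begin{equation}\label{eq:force2}
\int_\T|A_t'-A'|^2\,dx\le\bar Ke^{-2rt}.
\end{equation}
\end{theorem}

This contains~\cite[Theorem~1]{LM}, which is the same statement with the smaller rates $r=\min\{\Lambda(\theta)-\varepsilon,4\pi^2\}$, $\varepsilon\in(0,\Lambda(\theta))$. The next result is a by-product of the method, and is not needed for Theorem~\ref{th:main}.

\begin{theorem}\label{th:noH4}
Assume only {\rm[H1]--[H3]}, and let $\ell$ be the measure of $\T\setminus\e$. Then \eqref{eq:main}--\eqref{eq:force2} hold for every $r\in(0,\rho)$ such that
\[
2r\Big(1+\frac{M^2}{\rho(\rho-r)}\Big)<\gamma_0:=\frac{4c\,e^{-2C}}{\big(1+(\lambda_0\ell)^{-1/2}\big)^2},
\]
and in particular for all small $r>0$.
\end{theorem}

\section{Proof of the main results}
\label{sec:proof}

We first compute the dissipation of $E_m$, then show that it controls $e_c$, and conclude by integrating one differential inequality. Hypotheses [H1]--[H3] are in force throughout. We use several times the formula for the variance on two points: if $w_0+w_1=1$, then
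\begin{equation}\label{eq:var}
\sumi w_ia_i^2=\Big(\sumi w_ia_i\Big)^2+w_0w_1(a_0-a_1)^2 .
\end{equation}

\subsection{Preliminary computations}

Define the following functions of $(t,x)$:
\[
b=A_t'-A',\qquad d=p_0-q_0,\qquad s_i=\Big(\ln\frac{p_i}{q_i}\Big)',\qquad
\delta_i=\int_\R\partial_xV_i\,d\mu_{t|x,i}-m_i .
\]
Differentiating the definitions of $A$ and $q_i$ gives
\begin{equation}\label{eq:q}
A'=q_0m_0+q_1m_1,\qquad (\ln q_i)'=A'-m_i,\qquad q_0'=q_0q_1(m_1-m_0).
\end{equation}
Since $p_0'+p_1'=0$ and $A_t'=\sum_ip_i(m_i+\delta_i)$, it follows that
\begin{equation}\label{eq:b}
\sumi p_is_i=\sumi p_i(m_i-A')=d\,(m_0-m_1),\qquad b=\sumi p_i(s_i+\delta_i).
\end{equation}
Finally, \eqref{eq:CK} on two points reads
\begin{equation}\label{eq:ec}
2d^2\le e_c\le\frac{d^2}{q_0q_1}.
\end{equation}

\begin{lemma}\label{lem:bias}
One has $\sum_ip_i\delta_i^2\le2M^2e_y/\rho$ and $b^2\le2R^2(e_c+e_y)$. In particular, \eqref{eq:force} holds.
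\end{lemma}
\proof The first bound is \eqref{eq:T} for $\varphi=\partial_xV_i(x,\cdot)$, averaged over $i$. By \eqref{eq:b} and \eqref{eq:ec}, we then have
$|b|\le2C|d|+|\sum_ip_i\delta_i|\le C\sqrt{2e_c}+M\sqrt{2e_y/\rho}\le R\sqrt{2(e_c+e_y)}$.
\endproof

\subsection{Controlling $E_m$}

The part of the dissipation which acts on the channel weights is
\[
G=p_0p_1(s_0-s_1)^2+4\lambda\,(\sqrt{p_0}-\sqrt{p_1})^2 .
\]

\begin{lemma}\label{lem:diss}
The marginal density solves $\partial_tn=n''$. For $r\in(0,\rho)$ and $k=\frac{M^2}{\rho(\rho-r)}$,
\begin{equation}\label{eq:diss}
\frac{dE_m}{dt}\le-\int_\T\Big(2r\,e_y+\frac{G}{1+k}\Big)\,n-\int_\T b\,n' .
\end{equation}
\end{lemma}
\proof Write $\langle\varphi\rangle=\sum_ip_i\int\varphi_i\,d\mu_{t|x,i}$ for the average at fixed $x$, and let
\[
u_i=\partial_x\ln h_i=\partial_x\ln\psi_i-n'/n+\partial_xV_i-A' .
\]
The mean of $\partial_x\ln\psi_i$ under $\mu_{t|x,i}$ is $(\ln(np_i))'$. Hence, by \eqref{eq:q} and \eqref{eq:b},
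\begin{equation}\label{eq:u}
\int_\R u_i\,d\mu_{t|x,i}=s_i+\delta_i,\qquad\langle u\rangle=b .
\end{equation}
In this notation, \eqref{eq:FP} becomes
\[
\partial_t\psi_i=\partial_x\big(\psi_i\,(u_i-b+n'/n)\big)+\partial_y\big(\psi_i\,\partial_y\ln h_i\big)-\lambda\,(\psi_i-\psi_{1-i}).
\]
Integrating in $y$ and summing over $i$ gives $\partial_tn=n''$. Next, $\langle\partial_t\ln h\rangle=0$, so that $dE_m/dt=\sum_i\int\partial_t\psi_i\,\ln h_i$. We integrate by parts, and use $\langle u\rangle=b$ and the fact that $h_0/h_1=\psi_0/\psi_1$ wherever $\lambda\ne0$:
\[
\frac{dE_m}{dt}=-\int_\T\Big(\big\langle|\partial_y\ln h|^2\big\rangle+J+\big\langle(u-b)^2\big\rangle\Big)\,n-\int_\T b\,n',
\qquad J=\frac\lambda n\int_\R(\psi_0-\psi_1)\ln\frac{\psi_0}{\psi_1}\,dy .
\]

We bound the three terms in the bracket from below. First, $\langle|\partial_y\ln h|^2\rangle\ge2\rho\,e_y$ by [H3]. Second, the inequality $(\alpha-\beta)\ln(\alpha/\beta)\ge4(\sqrt\alpha-\sqrt\beta)^2$ and the triangle inequality in $L^2(dy)$ give
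\[
J\ge\frac{4\lambda}n\int_\R\big(\sqrt{\psi_0}-\sqrt{\psi_1}\big)^2dy\ge4\lambda\,(\sqrt{p_0}-\sqrt{p_1})^2 .
\]
Third, the variance of $u$ is at least the variance of its two channel means \eqref{eq:u}. Using $(\alpha+\beta)^2\ge\frac{\alpha^2}{1+k}-\frac{\beta^2}k$, we get
\[
\big\langle(u-b)^2\big\rangle\ge p_0p_1(s_0-s_1+\delta_0-\delta_1)^2\ge\frac{p_0p_1(s_0-s_1)^2}{1+k}-\frac{p_0p_1(\delta_0-\delta_1)^2}{k}.
\]
By \eqref{eq:var} and Lemma~\ref{lem:bias}, the last fraction is at most $2M^2e_y/(k\rho)=2(\rho-r)\,e_y$. Adding the three bounds yields \eqref{eq:diss}.
\endproof

\subsection{Controlling the channel entropy}

The following inequality is static: its proof does not use the evolution of $p_0$ and $p_1$.

\begin{lemma}\label{lem:channel}
One has $\theta\le4\pi^2$ and
\begin{equation}\label{eq:channel}
\int_\T G\ge(\theta-11\,C^2)\int_\T e_c .
\end{equation}
\end{lemma}
\proof The first claim is \eqref{eq:poincare} for $f_0=f_1=\cos2\pi x$. For the second, we may assume $\theta\ge C^2$, and we apply \eqref{eq:poincare} to $f_i=\sqrt{p_i/q_i}$.

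On the right-hand side, \eqref{eq:var} and \eqref{eq:b} give
\[
4\sumi|f_i'|^2q_i+2\lambda(f_0-f_1)^2=\sumi p_is_i^2+4\lambda(\sqrt{p_0}-\sqrt{p_1})^2=G+d^2(m_0-m_1)^2\le G+4C^2d^2 .
\]
On the left-hand side, for every $a$, \eqref{eq:var} gives
\[
\sumi(f_i-a)^2q_i\ge q_0q_1(f_0-f_1)^2=\big(\sqrt{p_0q_1}-\sqrt{p_1q_0}\big)^2\ge d^2,
\]
because $d=p_0q_1-p_1q_0$ and $\sqrt{p_0q_1}+\sqrt{p_1q_0}\le1$. With \eqref{eq:ec}, we obtain
\[
\int_\T G\ge4(\theta-C^2)\int_\T d^2\ge(\theta-C^2)\int_\T4q_0q_1\,e_c .
\]

It remains to bound $q_0q_1$ from below. By \eqref{eq:q}, $|q_0'|\le C/2$. Every point of $\T$ lies within distance $1/2$ of a point where $q_0=1/2$. Thus $|q_0-1/2|\le C/4$, that is, $4q_0q_1\ge1-C^2/4$. Since $\theta\le4\pi^2$, we have $(\theta-C^2)(1-C^2/4)\ge\theta-(1+\pi^2)C^2\ge\theta-11C^2$.
\endproof

\subsection{Completing the proof}
\label{sec:end}

Let $r=\Lambda(\theta)$ and $\gamma=\theta-11C^2$, and let $k$ be as in Lemma~\ref{lem:diss}. Since $\tM\ge1$ and $c\le1/2$, we have $\tmin\ge16\,(C^2+M^2/\rho)$. By \eqref{eq:Lambda} and $r<\rho$,
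\[
\gamma=2r+\frac{\rho\,\tmin}{\rho-r}-11C^2\ge2r+\frac{16M^2}{\rho-r}>2r(1+k).
\]
Also $2r<\theta\le4\pi^2$. From now on, we only use the three facts
\begin{equation}\label{eq:three}
\int_\T G\ge\gamma\int_\T e_c,\qquad 2r(1+k)<\gamma,\qquad r<4\pi^2 .
\end{equation}

The probability density $n$ solves the heat equation, so its Fourier series gives
\begin{equation}\label{eq:heat}
\|n-1\|_{L^\infty}+\|n'\|_{L^\infty}\le K_1e^{-4\pi^2t}\qquad(t\ge1).
\end{equation}
Hence there is $T\ge1$ such that, for $t\ge T$, we have $\min n\ge1/2$ and $\gamma\min n\ge2r(1+k)\max n$. For such $t$,
\[
\frac1{1+k}\int_\T G\,n\ge\frac{\gamma\min n}{1+k}\int_\T e_c\ge2r\int_\T e_c\,n .
\]
Moreover, $|\int b\,n'|\le\|n'/n\|_{L^\infty}(\int b^2n)^{1/2}\le K_2e^{-4\pi^2t}\sqrt{E_m}$ by \eqref{eq:heat} and \eqref{eq:force}. So \eqref{eq:diss} becomes
\[
\frac{dE_m}{dt}\le-2rE_m+K_2e^{-4\pi^2t}\sqrt{E_m}\qquad(t\ge T).
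\]
For $Y=e^{2rt}E_m$, this implies $\frac d{dt}\ln(1+Y)\le K_2e^{-(4\pi^2-r)t}$. The right-hand side is integrable, so $Y$ is bounded on $[T,\infty)$.

By \eqref{eq:CK} and \eqref{eq:heat}, $E_M\le K_1^2e^{-8\pi^2t}$ for $t\geq 1$. As $E=E_M+E_m$ is bounded on $[0,T]$, we conclude that $E\le Ke^{-2rt}$ for all $t\ge0$. The $L^1$ bound in \eqref{eq:main} follows from \eqref{eq:CK}. Finally, for $t\ge t_0$, $n$ is bounded from below by the minimum of the heat kernel of $\T$ at time $t_0$, which is positive. Thus \eqref{eq:force2} follows from \eqref{eq:force} and \eqref{eq:main}. Theorem~\ref{th:main} is proved.
\endproof

\begin{remark}
Under {\rm[H4]}, one has $16R^2\le\tmin<\theta\le4\pi^2$. So {\rm[H4]} forces $C+M\rho^{-1/2}<\pi/2$, and the minimum with $4\pi^2$ in the rate of~\cite{LM} is never active. Theorem~\ref{th:noH4} has no such restriction on $C$, $M$ and $\rho$.
\end{remark}

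\subsection{Removing the hypothesis on the spectral gap}

To prove Theorem~\ref{th:noH4}, it suffices to check \eqref{eq:three} with $\gamma=\gamma_0$. The second condition is assumed, and the third follows from it since $\gamma_0\le2$. We prove the first.

By \eqref{eq:q}, $p_0'=p_0p_1(\ln(p_0/p_1))'=p_0p_1(s_0-s_1+m_1-m_0)$. Therefore
\[
d'=p_0p_1(s_0-s_1)+(p_0p_1-q_0q_1)(m_1-m_0),\qquad\text{and so}\qquad|d'|\le\tfrac12\sqrt G+2C|d|,
\]
because $p_0p_1\le1/4$ and $|p_0p_1-q_0q_1|\le|d|$. On $\T\setminus\e$, we have $4d^2=(p_0-p_1)^2\le2(\sqrt{p_0}-\sqrt{p_1})^2\le G/(2\lambda_0)$. Hence $d(x_0)^2\le(8\lambda_0\ell)^{-1}\int_\T G$ for some $x_0$. Gronwall's lemma on an arc of length at most $1/2$ starting from $x_0$, followed by the Cauchy--Schwarz inequality, gives
\[
\|d\|_{L^\infty}\le e^C\big(1+(\lambda_0\ell)^{-1/2}\big)\Big(\frac18\int_\T G\Big)^{1/2}.
\]
Since $e_c\le2d^2/c$ by \eqref{eq:ec}, we obtain $\gamma_0\int_\T e_c\le\int_\T G$, as required.
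\endproof

\end{document}
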